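\documentclass[twocolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Mext}{\mathcal{M}_{\rm ext}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\textit{#1}}}

\begin{document}

\title{Global regularity of collapse for black holes with gravitational self-energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jusufi and Singleton obtained a static regular black hole from the gravitational self-energy of a mass smeared over the T-duality zero-point length. We extend its regularity to the nonlinear dynamics in spherical symmetry. We couple a massless or massive scalar field to a covariant second-order theory whose vacuum solutions are exactly their metrics, and prove that smooth data of arbitrary size evolve without singularity for all advanced time. This includes the trapped region, the inner apparent horizon and the center. The proof rests on a bound on the redshifted gravitational potential, valid for every solution. We also prove that the extremal remnant is unique, and that no black hole formed in such a collapse is lighter than it. The Schwarzschild limit holds at large mass without an interpolating function. The Cauchy horizon at infinite advanced time is not covered by these results.
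\end{abstract}

\maketitle

\section{Introduction}

In general relativity, sufficiently strong collapse ends in a singularity \cite{Penrose}. For a spherical scalar field this is known in detail: regular data produce a black hole with a spacelike singularity inside \cite{Chr91}. Regular black holes, such as those of Bardeen \cite{Bardeen} and Hayward \cite{Hayward}, replace the singularity by a de Sitter core.

One motivation for such a core is the zero-point length $l_0$ suggested by T-duality \cite{Padmanabhan}. It turns the Newtonian potential into $-M/\sqrt{r^2+l_0^2}$ and leads to a neutral regular black hole \cite{NSW}. Jusufi and Singleton \cite{JS} added the finite self-energy of this potential to the source. They found a new regular metric with an extremal state near the Planck mass, which they proposed as dark matter. They left open the strong-field dynamics and the uniqueness of the remnant. Subsequent studies treat the metric as a given background \cite{Skvortsova,Lutfuoglu,Dubinsky}.

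Meanwhile, it has become clear how to equip a static metric with dynamics. A family $f(r,\mathcal M)$ that is invertible in the ADM mass $\mathcal M$ is the vacuum of a two-dimensional Horndeski theory \cite{KMT,CR,BCR}, which in turn is the spherical reduction of a covariant four-dimensional theory \cite{Borissova}. A regular vacuum does not guarantee regularity once matter is added \cite{BHMV,CCV}. Non-singular collapse has been established for null dust \cite{BCR,ZC}, thin shells \cite{shell} and homogeneous dust \cite{OS}, where the problem reduces to ordinary differential equations. For a propagating field, the closest result is that of Ziprick and Kunstatter \cite{ZK}. They evolved a massless scalar numerically in a model with $f$ linear in the mass, and observed a regular center, a mass gap and late-time mass inflation. Critical collapse with a Bardeen vacuum has also been studied recently \cite{critical}. We know of no proof, in any of these theories, that a self-gravitating wave cannot form a singularity.

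Here we give such a proof for the self-energy model, with no restriction on the size or profile of the wave. The argument also covers the models of Refs.~\cite{NSW,ZK} and a class of higher-order completions of the self-energy. The field equations are an instance of the known construction just described. What is new is the global regularity theorem, the estimates behind it, and the proofs of uniqueness of the remnant and of the dynamical mass gap.

Section II sets up the field equations, and Section III treats their vacuum solutions. Section IV states and proves the theorem. Section V draws consequences for dark matter, and Section VI discusses the scope of the results. We use $G=c=1$ and measure lengths in units of $l_0$, except where $l_0$ is shown.

\section{Gravitational self-energy beyond the Newtonian limit}

The metric function of Ref.~\cite{JS} is
\begin{equation}
f=1-U,\qquad U=\frac{2m}{r},\qquad m=Ma+M^2b,
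\label{U}
\end{equation}
where $M$ is the bare mass and
\begin{equation}
a=\frac{r^3}{(r^2+1)^{3/2}},\qquad
b=\int_0^r\frac{s^4\,ds}{2(s^2+1)^3}.
\end{equation}
The term $M^2b$ is the self-energy inside radius $r$. As $r\to\infty$, $m$ tends to
\begin{equation}
\mu=M+\gamma M^2,\qquad \gamma=b(\infty)=\frac{3\pi}{32}.
\label{mu}
\end{equation}
We eliminate $M=(\sqrt{1+4\gamma\mu}-1)/2\gamma$ and regard $U$ as a function of $(r,\mu)$. Subscripts $r$ and $\mu$ on such functions denote partial derivatives with respect to these two arguments. The ratio $U/r^2$ is smooth in $(r^2,\mu)$ for $\mu>-1/4\gamma$.

Let us define
\begin{equation}
w=\frac ar=\frac{r^2}{(r^2+1)^{3/2}}\le\min(1,r,r^2).
\end{equation}
Since $b'/a'=r^2/(6\sqrt{r^2+1})$ increases, $b/a$ increases from $0$ to $\gamma$. We have
\begin{equation}
\frac{U}{2w}=M+M^2\frac ba,\qquad
\frac{U_\mu}{2w}=\frac{1+2Mb/a}{1+2\gamma M}.
\end{equation}
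Moreover $a'/r^4$ and $b'/r^4$ decrease, so that $0\le rm_r\le5m$. For $\mu\ge0$ and $r>0$ it follows that
\begin{gather}
(U/w)_r\ge0,\qquad 0\le U\le2\mu w,\label{P1}\\
0<U_\mu\le2w,\qquad -U\le rU_r\le4U.\label{P2}
\end{gather}

\head{Action and field equations.}
On the two-dimensional space of spheres we take two scalars $r,\mu$ and a one-form $A$ with $A\wedge dr\ne0$. We set
\begin{gather}
g=2A\,dr-f(r,\mu)A^2+r^2d\Omega^2,\\
I=\int A\wedge d\mu+I_{\rm m}[g],\label{action}
\end{gather}
where $I_{\rm m}$ describes minimally coupled matter. First-order actions of this kind are familiar from dilaton gravity \cite{GKV}. In coordinates with $A=Ndv$ and $N>0$,
\begin{equation}
ds^2=-N^2f\,dv^2+2N\,dv\,dr+r^2d\Omega^2 .
\label{metric}
\end{equation}
At fixed $r$ we have $\delta g=2\,\delta A\,(dr-fA)+U_\mu\,\delta\mu\,A^2$ and $\delta I_{\rm m}=2\pi\int Nr^2T^{ab}\delta g_{ab}\,dv\,dr$. Variation of $A$ and $\mu$ therefore gives
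\begin{gather}
\partial_r\mu=-4\pi r^2T^v{}_v,\qquad
\partial_v\mu=4\pi r^2T^r{}_v,\label{E1}\\
\partial_r\ln N=2\pi r^2U_\mu T_{rr}.\label{E2}
\end{gather}
The equation for $r$ follows from these and the matter equations by diffeomorphism invariance. For $U=2\mu/r$ one recovers Einstein's equations.

No new degree of freedom has been introduced. Since $U_\mu>0$, the relation $(\nabla r)^2=f(r,\mu)$ determines $\mu$ from the metric. In terms of the two-metric $q_{ab}$, Eqs.~\eqref{E1} and \eqref{E2} are the contraction with $\nabla^br$ and the $rr$ component of
\begin{equation}
\nabla_a\nabla_br-q_{ab}\left(\Box r+\tfrac12U_r\right)=-2\pi r^2U_\mu T_{ab}.
\end{equation}
This is the integrable Horndeski equation with characteristic function $2\mu$. By Ref.~\cite{Borissova}, its gravitational part is the spherical reduction of a generally covariant four-dimensional action, non-polynomial in the curvature and its derivatives. We will only use Eqs.~\eqref{E1} and \eqref{E2}.

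\section{Static regular black hole solutions}

In vacuum, $\mu$ equals a constant $\mathcal M$, and $N=N(v)$ can be absorbed into $v$. The vacuum solutions with $\mathcal M\ge0$ are thus exactly the metrics of Ref.~\cite{JS}, with the mass as an integration constant.

\head{The ADM mass.}
We have $1-a\le3/(2r^2)$ and $\gamma-b\le1/(2r)$, while Eq.~\eqref{mu} gives $M\le\mathcal M$ and $M^2\le\mathcal M/\gamma$. Restoring $l_0$, we obtain for every mass
\begin{equation}
0\le f-\left(1-\frac{2\mathcal M}{r}\right)
\le\frac{2\mathcal M}{r}\left(\frac{16\,l_0}{3\pi r}+\frac{3\,l_0^2}{2r^2}\right).
\label{Schw}
\end{equation}
In Ref.~\cite{JS} the growth of $\mathcal M/M$ at large mass was removed by an interpolating function. Equation~\eqref{Schw} shows that this is unnecessary. Distant orbits measure $\mathcal M$, and by Eq.~\eqref{E1} infalling energy adds to $\mathcal M$. In terms of $\mathcal M$, the relative correction to the potential is $O(l_0/r)$ uniformly in the mass.

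\head{Uniqueness of the remnant.}
Let $M>0$. We have $U_r=2(rm_r-m)/r^2$ and $(rm_r-m)_r=rm_{rr}$, together with
\begin{gather}
ra'-a=\frac{2-r^2}{1+r^2}\,a,\nonumber\\
a''=\frac{3r(2-3r^2)}{(1+r^2)^{7/2}},\qquad
b''=\frac{r^3(2-r^2)}{(1+r^2)^4}.
\end{gather}
Hence $rm_r-m$ is positive for $0<r\le\sqrt2$. For $r>\sqrt2$ it has negative derivative and tends to $-\mathcal M$. So $U$ has a single critical point in $r>0$, a maximum with $U_{rr}<0$. Its height increases continuously and strictly from $0$ to $\infty$ with $\mathcal M$. There is therefore exactly one mass $\Mext$ at which the height is one, and three cases arise:
\begin{enumerate}[label=(\roman*)]
\item For $\mathcal M<\Mext$, $f$ has a positive lower bound and there is no horizon.
\item For $\mathcal M=\Mext$, $f\ge0$ has one double zero. This is the remnant.
\item For $\mathcal M>\Mext$, $f$ has exactly two zeros. Both are simple, so the Hawking temperature $T_H$ is positive.
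\end{enumerate}
Expanding about the double zero gives
\begin{equation}
T_H\simeq\frac{\hbar}{4\pi}\sqrt{2U_\mu|U_{rr}|\,(\mathcal M-\Mext)},
\label{TH}
\end{equation}
with the derivatives evaluated at the extremal point.

\section{Regular gravitational collapse}

We now add a scalar field,
\begin{equation}
I_{\rm m}=-\frac1{4\pi}\int d^4x\sqrt{-g}\left[\tfrac12(\nabla\phi)^2+V(\phi)\right],
\end{equation}
with a smooth potential obeying
\begin{equation}
V\ge0,\qquad V(0)=0,\qquad |V''|\le k^2
\label{V}
\end{equation}
for some constant $k$. Massless, massive and axion fields are included. These conditions imply $|V'|\le k^2|\phi|$ and $V\le k^2\phi^2/2$.

Let $F=Nf$, and let $D=\partial_v+\tfrac12F\partial_r$ be the derivative along outgoing light rays. Adapting the variables of Christodoulou \cite{Chr86} to ingoing cones, we write
\begin{gather}
\psi=r\phi,\qquad h=\partial_r\psi,\qquad P=D\psi,\nonumber\\
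\zeta=r\partial_r\phi=h-\phi,\qquad \theta=rD\phi=P-\tfrac12F\phi .
\end{gather}
Equations \eqref{E1} and \eqref{E2} become
\begin{align}
\partial_r\mu&=\tfrac12f\zeta^2+r^2V,\label{mur}\\
\partial_r\ln N&=\tfrac12U_\mu\zeta^2,\label{Nr}\\
D\mu&=\theta^2/N+\tfrac12Fr^2V.\label{Dmu}
\end{align}
The terms in $\zeta^2$ cancel in the derivative of $F$, leaving
\begin{equation}
\partial_rF=B,\qquad B:=-N\left(U_r+U_\mu r^2V\right).
\label{B}
\end{equation}
The equation $\Box\phi=V'$ reads
\begin{equation}
\partial_rP=S,\qquad S:=\tfrac12\left(B\phi+NrV'\right).
\label{S}
\end{equation}
Using $[\partial_r,D]=\tfrac12B\partial_r$, it can also be written in either of the forms
\begin{align}
Dh&=S-\tfrac12Bh,\label{Dh}\\
D\zeta&=-\tfrac12B\zeta-\theta/r+\tfrac12NrV'.\label{Dz}
\end{align}

We work inside an outgoing light cone $\cC$, given by $r=R(v)>0$, and normalize $v$ by $N=1$ on $\cC$. The cone may be placed arbitrarily far out, where $v$ is the usual advanced time. The value $\phi_\cC(v)$ of the field on $\cC$ is free and describes the incoming wave. It determines $R$ and the total enclosed mass $\mu_\cC$ through
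\begin{equation}
\dot R=\tfrac12f,\qquad
\dot\mu_\cC=R^2\left(\dot\phi_\cC^{\,2}+\tfrac12fV\right).
\label{ODE}
\end{equation}
We call a solution \emph{regular} if $\phi$, $\mu$ and $N>0$ are smooth functions of $(v,r)$ up to $r=0$, and $\mu_c:=\mu(v,0)\ge0$. By Eq.~\eqref{E1}, $\mu_c$ is constant.

\medskip
\noindent\textbf{Theorem.} \emph{Let $U$ be given by Eqs.~\eqref{U}--\eqref{mu}, and let $V$ obey Eq.~\eqref{V}. Take any regular solution on $0\le v\le\epsilon$, $0\le r\le R(v)$, with $\epsilon>0$, and any smooth continuation of $\phi_\cC$ to $[0,\infty)$. Then:}
\begin{enumerate}[label=(\roman*)]
\item \emph{The solution extends uniquely to a regular solution on $0\le v<\infty$, $0\le r\le R(v)$.}
\item \emph{The four-dimensional metric is smooth for $r>0$ and of class $C^4$ at the center. Its curvature is bounded on every region $0\le v\le v_*<\infty$.}
\end{enumerate}

For example, one may start from flat space, from the remnant or from a black hole of any mass, and send in any smooth spherical wave. Trapped spheres form even from flat space: by Eq.~\eqref{ODE}, a short pulse raises $\mu_\cC$ by any chosen amount at nearly constant $R$, and so makes $f$ negative.

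To prove the theorem, suppose that the solution exists for $v<v_*<\infty$. We first bound it uniformly and then continue it past $v_*$. The letter $K$ denotes constants that depend only on the data, on $k$ and on $v_*$.

\head{Positivity of the mass.}
At $\mu=0$ we have $f=1$, so the right side of Eq.~\eqref{mur} is nonnegative there. Since $\mu_c\ge0$, the comparison theorem for ordinary differential equations gives $\mu\ge0$ everywhere. Thus Eqs.~\eqref{P1} and \eqref{P2} apply, and
\begin{equation}
f\le1,\qquad \partial_rN\ge0,\qquad 0<N\le1 .
\end{equation}
By Eq.~\eqref{ODE}, $R$ and $\mu_\cC$ are bounded above. Since $U\le2\mu_\cC\min(1,R^2)$ on $\cC$, the speed $\dot R$ is bounded, and it is positive when $R$ is small. Hence $1/R$, and $\psi$ and $P$ on $\cC$, are bounded as well.

\head{A bound on the redshifted potential.}
Where $f<0$, the mass $\mu$ grows inward and can far exceed $\mu_\cC$, so energy conservation does not control the interior. However, $N$ decreases inward fast enough to compensate. From $NU=N-F$ and Eq.~\eqref{B},
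\begin{equation}
\partial_r\!\left(\frac{NU}{w}\right)
=\frac{\partial_rN}{w}+N\left(\frac Uw\right)_{\!r}+\frac{NU_\mu r^2V}{w}.
\label{mono}
\end{equation}
All three terms are nonnegative, whatever the sign of $f$. On $\cC$ we have $NU/w\le2\mu_\cC$. Therefore
\begin{equation}
\boxed{\;0\le N(1-f)\le\frac{2\mu_\cC\,r^2}{(r^2+l_0^2)^{3/2}}\;}
\label{barrier}
\end{equation}
throughout the spacetime. The redshifted potential of any solution is bounded by that of a single smeared mass $\mu_\cC$.

The integral over $r$ of the last term in Eq.~\eqref{mono} is also at most $2\mu_\cC$. Equations \eqref{P2} and \eqref{barrier} give
\begin{equation}
|B|\le8\mu_\cC\,w/r+NU_\mu r^2V .
\label{Bpt}
\end{equation}
Using $\int_0^\infty w\,dr/r^2=1$ and $1/r\le1/w$, we find
\begin{equation}
\int_0^R\frac{|B|}{r}\,dr\le\frac{10\,\mu_\cC}{l_0^2}.
\label{Bint}
\end{equation}
This estimate is lost in the limit $l_0\to0$ of general relativity.

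\head{The ingoing wave.}
Let $\Psi(v)=\max_r|\psi|$. From Eq.~\eqref{S},
\begin{equation}
|S|\le\tfrac12\left(|B|/r+k^2\right)|\psi| .
\end{equation}
Integrating $\partial_rP=S$ inward from $\cC$ and using Eq.~\eqref{Bint} gives $|P|\le K(1+\Psi)$. Every outgoing ray starts either on $v=0$ or at the center, where $\psi=0$. Since $D\psi=P$,
\begin{equation}
\Psi(v)\le\Psi(0)+K\int_0^v(1+\Psi)\,dv' .
\end{equation}
Gronwall's inequality bounds $\Psi$, and hence $r^2V\le k^2\psi^2/2$. With Eqs.~\eqref{barrier} and \eqref{Bpt} we obtain
\begin{equation}
|\psi|+|P|+|S|\le K,\quad |B|\le Kr,\quad F\ge-Kr^2 .
\label{step2}
\end{equation}

\head{The redshift of the center.}
At $r=0$ the ingoing wave turns into an outgoing one with $h=2P/N$. It is amplified by $1/N$, and by Eq.~\eqref{Nr} it then lowers $N$ further. To exclude a runaway we consider
\begin{equation}
Q(v)=\int_0^Rr^2\zeta^2\,dr .
\end{equation}
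Since $U_\mu\le2r^2$, Eq.~\eqref{Nr} gives $N\ge e^{-Q}$.

For a function $X$ that vanishes at $r=0$, the derivative of $\int_0^RX\,dr$ is $\int_0^R(DX+\tfrac12BX)\,dr$. Equation \eqref{Dz} and $\theta=P-\tfrac12F\phi$ then yield
\begin{align}
\dot Q=\int_0^R\Big[&\,rF\zeta^2+Fr^2\phi\,\partial_r\phi-\tfrac12Br^2\zeta^2\nonumber\\
&+r\zeta\left(Nr^2V'-2P\right)\Big]dr .
\label{Qdot}
\end{align}
The first term has one power of $r$ too few to be bounded by $Q$. However, Eq.~\eqref{mur} gives $rF\zeta^2\le2rN\partial_r\mu$, and so
\begin{equation}
\int_0^R\!rF\zeta^2dr\le2R\mu_\cC-2\int_0^R\!\mu\,\partial_r(rN)\,dr\le2R\mu_\cC .
\end{equation}
Here we used $\mu\ge0$ and $\partial_rN\ge0$. The second term integrates to
\begin{equation}
\tfrac12F\psi^2\Big|_\cC-\int_0^R\left(\frac B2+\frac Fr\right)\psi^2\,dr\le K,
\end{equation}
by Eq.~\eqref{step2}. The same bounds, with $|r^2V'|\le k^2r|\psi|$, show that the last two terms contribute at most $K(1+Q)$. Thus $\dot Q\le K(1+Q)$, so $Q$ is bounded and
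\begin{equation}
N\ge1/K .
\end{equation}

It follows that $h=2P/N$ is bounded at the center. Equation \eqref{Dh} is linear with bounded coefficients, so $h$ is bounded everywhere. Then $\phi=r^{-1}\int_0^rh\,dr'$ and $\zeta$ are bounded, and Eq.~\eqref{mur} with $f\le1$ bounds $\mu$. Altogether, for $v<v_*$,
\begin{equation}
|\phi|+|h|+|P|+|F|+\mu+|\ln N|\le K .
\label{all}
\end{equation}

\head{Continuation of the solution.}
We label the outgoing rays by $u$, with $u=v$ at the center. We extend this label smoothly to the rays that cross $v=0$, keeping $\nu:=\partial_ur<0$, so that $\cC$ is $u=u_0<0$. In the coordinates $(u,v)$, $D$ is the $v$ derivative and $\partial_u=\nu\partial_r$. The equations form the semilinear system
\begin{gather}
Dr=\tfrac12F,\qquad D\psi=P,\nonumber\\
D\nu=\tfrac12B\nu,\qquad Dh=S-\tfrac12Bh,\nonumber\\
\partial_uF=\nu B,\qquad \partial_uP=\nu S,\label{sys}\\
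\partial_u\mu=\nu\left(\tfrac12f\zeta^2+r^2V\right),\quad
\partial_u\ln N=\tfrac12\nu U_\mu\zeta^2.\nonumber
\end{gather}
Here $B$ and $S$ stand for the expressions in Eqs.~\eqref{B} and \eqref{S}, with $\phi=\psi/r$ and $\zeta=h-\phi$. At the center,
\begin{equation}
r=\psi=0,\qquad \nu=-F/2,\qquad h=2P/F .
\label{axis}
\end{equation}
Since $F=N$ there, the equation for $\nu$ shows that $|\nu|$ and $1/|\nu|$ are bounded for $v<v_*$.

On a small coordinate rectangle with $r$ bounded below, the right sides of Eq.~\eqref{sys} are smooth functions of the unknowns. Picard iteration gives a unique smooth solution from smooth data on the two past sides. The size of the rectangle depends only on the supremum of the data and on the lower bound for $r$.

The same holds on a triangle $u_1\le u\le v\le u_1+\delta$ adjoining the center, with data on $u=u_1$ for which $F$ has a positive lower bound. There we express $r$ and $\psi$ as integrals of $F/2$ and $P$, so that
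\begin{equation}
\phi=\frac{2\bar P}{\bar F},\qquad
\bar X:=\int_0^1X\big(u,u+s(v-u)\big)\,ds .
\end{equation}
No negative power of $r$ remains. In each iteration we first integrate the four $u$ equations from $u_1$. We then integrate those for $\nu$ and $h$ from the center, using the new $F$ and $P$ in Eq.~\eqref{axis}. In the supremum norm this map has Lipschitz constant $O(\delta)$. It is thus a contraction for a $\delta$ that depends only on the supremum of the data and on the lower bound for $F$.

For smoothness, we differentiate with $D$ and with $\partial_u+D$, which is tangent to the center. The latter commutes with the averaging, and the former inserts a factor $s\le1$. The $n$th derivatives of an iterate are therefore bounded by $O(\delta)$ times those of its predecessor, with a constant independent of $n$, plus terms of lower order. By induction the iterates are bounded in every $C^n$, and their limit is smooth.

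Now choose a small $\delta<\epsilon$ in terms of the bounds \eqref{all}, and set $u_1=v_*-\delta/2$. For $u\le u_1$ and $v_*-\delta/4\le v<v_*$ we have $r\ge\delta/K$. We cover the segment $v=v_*$, $u_0\le u\le u_1$ by finitely many rectangles of a common size and solve them in turn. The first takes its data from $\cC$, where Eq.~\eqref{ODE} continues past $v_*$. In each rectangle the bounds hold for $v<v_*$. By continuity they hold with doubled constants slightly beyond $v_*$, which provides the data for the next one. We arrive at smooth data on $u=u_1$ reaching beyond $v_*$. On this ray $r\le\delta$, so $F=N-NU\ge1/K-K\delta^2$ is bounded below. The triangle then completes the extension.

It remains to check that the extension solves the original equations. By Eq.~\eqref{sys}, $D$ annihilates $\partial_ur-\nu$ and $\partial_u\psi-\nu h$. Both vanish for $v<v_*$ and, by Eq.~\eqref{axis}, at the center. Likewise $\partial_u(F-Nf)=0$, with $F=Nf$ on $\cC$. Since $\nu<0$, we may return to the coordinates $(v,r)$, and Eqs.~\eqref{mur}, \eqref{Nr} and \eqref{S} hold.

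For Eq.~\eqref{Dmu}, let $E=D\mu-\theta^2/N-\tfrac12Fr^2V$. Then
\begin{align}
Df&=\tfrac12fB-U_\mu\left(E+\theta^2/N\right),\nonumber\\
\partial_r\theta&=\tfrac12NrV'-F\zeta/2r .
\end{align}
Applying $D+\tfrac12B$ to Eq.~\eqref{mur} and using Eq.~\eqref{Dz}, we get
\begin{align}
\partial_rD\mu={}&-\left(E+\theta^2/N\right)\partial_r\ln N-f\zeta\theta/r\nonumber\\
&+rV'\theta+\partial_r\left(\tfrac12Fr^2V\right).
\end{align}
This says that $\partial_r(NE)=0$. Since $E=0$ on $\cC$ by Eq.~\eqref{ODE}, it vanishes everywhere. No finite $v_*$ can therefore be maximal. Uniqueness follows from local uniqueness, and part (i) is proved.

\head{Curvature.}
Only the center needs attention. Smoothness gives $\zeta=O(r)$, so $\mu=\mu_c+O(r^3)$. Since $U_\mu=O(r^2)$,
\begin{equation}
f=f(r,\mu_c)+O(r^5),\qquad \frac{N}{N(v,0)}=1+O(r^5).
\end{equation}
We replace $v$ by the proper time at the center and pass to the Cartesian coordinates $(t,x^i)$ of the static solution of mass $\mu_c$, which is smooth there. The components of the two metrics differ by terms of the form $r^5$ times a smooth function of $(t,r)$ times a polynomial in $x^i/r$. Such terms are $C^4$. The curvature is thus continuous on the compact region $0\le v\le v_*$, which proves part (ii). \hfill$\square$

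\head{Other forms of the self-energy.}
The proof used only the smoothness of $U/r^2$, Eqs.~\eqref{P1} and \eqref{P2}, the bound $w\le\min(1,r,r^2)$ and the convergence of $\int w\,dr/r^2$. It therefore applies to $U=2\mu w$, the model of Ref.~\cite{NSW}. With $w=r^2/(r^3+1)$ it proves the absence of a central singularity observed in Ref.~\cite{ZK}.

One may also doubt that the Newtonian form of the self-energy survives in strong fields. Suppose instead that $U/r^2$ is smooth for $r\ge0$ and $\mu$ in a neighborhood of $[\mu_0,\infty)$, where $0\le\mu_0\le\mu_c$ and $U(r,\mu_0)\le1$. Suppose also that, for $\mu\ge\mu_0$ and $r>0$,
\begin{equation}
U\ge0,\qquad 0<U_\mu\le K_0r^2,\qquad |U_r|\le K_0r .
\label{alt}
\end{equation}
The comparison argument now gives $\mu\ge\mu_0$, and $NU\le U\le K_0r^2/2$ replaces Eq.~\eqref{barrier}. Equation \eqref{mono} with $r$ in place of $w$, together with $|(U/r)_r|\le3K_0/2$, gives $\int_0^RNU_\mu rV\,dr\le2K_0R$. Hence $\int_0^R|B|\,dr/r\le3K_0R$, and the rest of the proof is unchanged. Part (i) holds, and so does part (ii) whenever the static metric is $C^4$.

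An example with $\mu_0=0$ is $\tilde U=r^2\tanh(U/r^2)$, which obeys Eq.~\eqref{alt} with $K_0=5$ by Eq.~\eqref{P2}. It agrees with Eq.~\eqref{U} through order $M^2$, and its central curvature is bounded independently of the mass. Another is the Hayward function $2\mu r^2/(r^3+2\mu)$ with a small $\mu_0>0$. This covers spherical scalar perturbations of any size of a Hayward black hole, though not the case $\mu_c=0$.

\section{Implications for dark matter from black hole remnants}

A dark matter candidate should have a definite mass and should survive interaction with its surroundings. We examine both points for the model \eqref{U}.

\head{The mass gap.}
In general relativity, tuned scalar data produce arbitrarily light black holes \cite{Choptuik}. Here this is impossible. Suppose that an outgoing ray $\Gamma$ reaches $r=\infty$, with $\mu\le\mu_1<\Mext$ along it at late times. By Section III, $f\ge f_1>0$ whenever $\mu\le\mu_1$. Integrating Eq.~\eqref{mur} inward from $\Gamma$ shows that $\mu\le\mu_1$ everywhere inside $\Gamma$ at those times. Equation \eqref{Nr} then gives $\partial_r\ln N\le2\,\partial_r\mu/f_1$, so that inside $\Gamma$
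\begin{equation}
F\ge f_1e^{-2\mu_1/f_1}N_\Gamma\ge f_1e^{-2\mu_1/f_1}F_\Gamma .
\end{equation}
By the theorem, every outgoing ray exists for all later $v$. Those inside $\Gamma$ move outward with at least a fixed fraction of its speed $F_\Gamma/2$, and so all outgoing rays escape.

Consequently, if even one ray fails to escape, then $\limsup\mu\ge\Mext$ along every ray that does. \emph{The Bondi mass of a spacetime containing a black hole never falls below $\Mext$.} The bound is attained by the remnant.

\head{Stability of the remnant.}
Since $f(r,\Mext)\ge0$, the comparison argument for Eq.~\eqref{mur} also applies at $\mu=\Mext$. If $\mu_c=\Mext$, then $\mu\ge\Mext$ everywhere, so no classical spherical wave can extract mass from a remnant. In the region adjoining $\cC$ where $f>0$ we also have $\mu\le\mu_\cC$. Equation \eqref{P2} then gives
\begin{equation}
0\le f(r,\Mext)-f(r,\mu)\le2w\,(\mu_\cC-\Mext).
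\end{equation}
The change of the exterior metric function is thus controlled at all times by the energy sent in.

\head{The endpoint of evaporation.}
We model the backreaction of Hawking radiation, as in Ref.~\cite{Hayward}, by an ingoing flux $T_{vv}=-L/4\pi r^2$, with $\phi=0$. Equations \eqref{E1} and \eqref{E2} have the exact Vaidya-type solution $N=1$, $\dot\mu=-L$ (see also \cite{BCR}). Let $L(\mu)$ be continuous, positive when $T_H>0$, and $O(T_H^2)$ as $T_H\to0$. The Stefan--Boltzmann law with bounded grey-body factors is an example.

Any initial mass above $\Mext$ then decreases toward a zero of $L$. By Section III this zero is $\Mext$. By Eq.~\eqref{TH}, $L=O(\mu-\Mext)$, so the limit is not reached in finite time, as for other regular black holes \cite{viability}. Within this model of the flux, the endpoint is independent of the initial mass and of the grey-body factors.

Inserting the value $M_{\rm ext}=1.16537$ of Ref.~\cite{JS} into Eq.~\eqref{mu} gives, for $l_0=l_{Pl}$,
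\begin{equation}
\Mext\simeq1.565\,M_{Pl}\simeq3.4\times10^{-8}\ {\rm kg}.
\end{equation}
This is the ADM mass of the extremal metric, and it replaces the value $1.505\,M_{Pl}$ obtained there by interpolation. A density parameter of $0.25$ corresponds to about $6\times10^{-20}$ remnants per cubic meter. Whether so many were produced depends on the primordial fluctuations, which the model does not fix.

\section{Conclusions}

We have shown that the regularity of the self-energy black hole extends from a one-parameter family of static metrics to spherical scalar collapse with arbitrary smooth data. No singularity, naked or hidden, forms at any finite advanced time. The mechanism is Eq.~\eqref{barrier}: the mass inside a trapped region may become very large, but its redshifted potential cannot exceed that of the total mass smeared over $l_0$. The remnant is unique, and its mass is a lower bound for the black holes that can form.

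These results have three limitations. First, the action \eqref{action} is a covariant completion chosen to reproduce the metric of Ref.~\cite{JS}. We have not derived it from string theory or from a non-local Lagrangian. Second, the theorem is classical and assumes spherical symmetry. Third, although the region $v<\infty$ is all that the data determine, inside a black hole it can end on a Cauchy horizon at $v=\infty$, as it does in the static solution. Our constants grow with $v_*$, and mass inflation is expected in that limit \cite{PI,ZK,Borissova2}. We therefore make no claim of geodesic completeness. Whether evaporation changes the behavior at this boundary remains open.

\end{document}
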